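\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\Rf{\mathfrak{R}}
\newcommand\cB{\mathcal{B}}
\newcommand\bmo{{\rm BMO}_L(M)}
\newcommand\bmor{{\rm BMO}_L^\rho(M)}

\title[John--Nirenberg inequality on manifolds with ends]
{A short proof of the John--Nirenberg inequality for BMO spaces associated to operators on manifolds with ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M=\Rf^n\sharp\,\R^m$, $m>n\ge3$, be a non-doubling manifold with two ends, and let $L$ be an operator with generalised Poisson bounds, such as a Schr\"odinger operator with non-negative potential. Chen, Duong, Li, Song and Yan introduced a space $\bmo$ and proved a John--Nirenberg inequality for it. We give a short proof of their theorem. We show that the $\bmo$ norm is determined by the balls that are small compared with their distance from the centre of $M$. On these balls the measure is doubling, and one application of Vitali's covering lemma gives the inequality. An averaging argument then extends it to all balls. As applications, we recover their interpolation theorem and their endpoint estimate for multipliers of Laplace transform type.
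\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and statement of main results}
John and Nirenberg \cite{JN} proved that functions of bounded mean oscillation are locally exponentially integrable. Two extensions of their theorem concern us here. The first is to non-doubling measures; see \cite{MMNO,To}. The second, motivated by singular integrals with rough kernels, replaces averages over balls by a semigroup. It is due to Duong and Yan \cite{DY} on doubling spaces, and more abstract versions are given in \cite{BZ,BM}. Chen, Duong, Li, Song and Yan \cite{CDLSY} treated both difficulties at once on a manifold with ends. Our aim is to simplify the proof of their main result, Theorem \ref{thm:JN} below.

Let $m>n\ge3$, $\Rf^n=\R^n\times\mathbb S^{m-n}$ and $M=\Rf^n\sharp\,\R^m$. Thus $M$ is a complete connected Riemannian manifold, with distance $d$ and measure $\mu$. It consists of a compact centre $K$ with smooth boundary and two ends, isometric to exteriors of compact sets in $\R^m$ and in $\Rf^n$. We also use the symbols $\R^m$ and $\Rf^n$ for the corresponding ends with $K$ adjoined. Put
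$$
|x|=1+d(x,K),\qquad \sigma(x)=|x|^{2-m}\ \text{ on }\R^m,\qquad \sigma(x)=1\ \text{ on }\Rf^n,
$$
and
$$
P_t(x,y)=\frac{t}{(t+d(x,y))^{m+1}}+\frac{t\,\sigma(x)\sigma(y)}{(t+d(x,y))^{n+1}}.
$$
Our only assumption on $L$ is that $A_t=e^{-t\sqrt L}$ is a semigroup of integral operators whose kernels satisfy
\begin{equation}\label{eq:kernel}
|p_t(x,y)|\le CP_t(x,y),\qquad x,y\in M,\ t>0.
\end{equation}
Each of the six generalised Poisson bounds in \cite[Proposition 2.1]{CDLSY} implies \eqref{eq:kernel} on its region, by inspection. In particular, \eqref{eq:kernel} holds for $L=\Delta+V$, where $\Delta\geq 0$ is the Laplace--Beltrami operator and $0\le V\in L^1_{\rm loc}$. We recall the reason in Section \ref{sec:mult}.

All functions $f$ are taken in the natural domain of the semigroup: $f\in L^1_{\rm loc}(M)$, the integrals defining $A_tf$ and $A_sA_tf$ converge absolutely, and $A_sA_tf=A_{s+t}f$. (If these hold only almost everywhere, read pointwise estimates in that sense.) In \cite{CDLSY} it is also required that $\sup_{x,t}|A_tf(x)|<\infty$. We do not need this restriction. A ball $B$ has centre $x_B$ and radius $r_B$, and $\fint_B$ denotes the $\mu$-average over $B$.

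\begin{definition}[\cite{CDLSY}]\label{def:bmo}
The norm $\|f\|_{\bmo}$ is the least constant $C$ such that
\begin{itemize}
\item[(i)] $\fint_B|f-A_{r_B}f|\le C$ for every ball $B$ contained in $\R^m$ or in $\Rf^n$;
\item[(ii)] $|A_sf(x)-A_tf(x)|\le C(1+|\log(s/t)|)$ for all $x\in M$ and $s,t>0$.
\end{itemize}
The space $\bmo$ consists of the functions of finite norm.
\end{definition}

Let $r_{B^m}=\sup\{d(x,K):x\in B\cap\R^m\}$ be the radius of $B\cap\R^m$, taken to be $0$ if this set is empty. For $0<\rho<n$, following \cite{CDLSY}, set
$$
\cB_0^\rho=\big\{B:\ x_B\in\Rf^n,\ r_B\ge2,\ K\subset B,\ r_B^{\frac{n-\rho}{m-\rho}}<r_{B^m}<r_B\big\},
$$
and let $\cB_1^\rho$ consist of the remaining balls. We write $\omega_\rho(B)=\log r_B$ on $\cB_0^\rho$ and $\omega_\rho(B)=1$ on $\cB_1^\rho$. The index $\rho$ is omitted when $\rho=1$.

Fix $0<\delta\le1/20$ such that $4\delta$ is less than the distance between the two ends. A ball $B(x,r)$ is called \emph{remote} if $r\le\delta|x|$.

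\begin{definition}
We define
$$
\|f\|_{\bmor}=\sup_B\frac1{\omega_\rho(B)}\fint_B|f-A_{r_B}f|,
\qquad
[f]=\sup_{W\ {\rm remote}}\fint_W|f-A_{r_W}f|.
$$
\end{definition}

\begin{theorem}\label{thm:equiv}
For every $0<\rho<n$ we have $\|f\|_{\bmo}\approx\|f\|_{\bmor}\approx[f]$.
\end{theorem}

The first equivalence is \cite[Theorem 1.3]{CDLSY}. The second appears to be new. It shows that condition (ii) of Definition \ref{def:bmo} follows from condition (i).

The main result is the John--Nirenberg inequality \cite[Theorem 1.4]{CDLSY}.

\begin{theorem}\label{thm:JN}
There are $c_1,c_2>0$ such that, for every $f\in\bmo$, every ball $B$ and every $\alpha>0$,
\begin{equation}\label{eq:JN}
\mu\big(\{x\in B:|f(x)-A_{r_B}f(x)|>\alpha\}\big)
\le c_1\mu(B)\exp\Big(-\frac{c_2\alpha}{\omega(B)\|f\|_{\bmo}}\Big),
\end{equation}
where $\omega(B)=1$ for $B\in\cB_1$ and $\omega(B)=\log r_B$ for $B\in\cB_0$. Moreover, for $1\le p<\infty$,
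\begin{equation}\label{eq:Lp}
\|f\|_{\bmo}\approx\sup_B\frac1{\omega(B)}\Big(\fint_B|f-A_{r_B}f|^p\Big)^{1/p}.
\end{equation}
\end{theorem}

The same tools give short proofs of \cite[Theorems 1.5 and 1.6]{CDLSY}.

\begin{theorem}\label{thm:interp}
Let $1<q<\infty$. Let $T_z$, $0\le\operatorname{Re}z\le1$, be linear operators that are uniformly bounded on $L^q(M)$. Assume that $z\mapsto\int g\,T_zf\,d\mu$ is continuous on the strip and holomorphic inside it for $f\in L^q$, $g\in L^{q'}$, and that
$$
\|T_{it}f\|_q\le N\|f\|_q,\qquad \|T_{1+it}f\|_{\bmo}\le N\|f\|_\infty
\qquad(f\in L^q\cap L^\infty,\ t\in\R).
$$
If $q\le p<\infty$ and $\theta=1-q/p$, then $\|T_\theta f\|_p\le C_{p,q}N\|f\|_p$ for $f\in L^p\cap L^q$.
\end{theorem}

\begin{theorem}\label{thm:mult}
Let $L=\Delta+V$ with $0\le V\in L^1_{\rm loc}$, let $b\in L^\infty(0,\infty)$, and let $T=\int_0^\infty\sqrt L\,e^{-t\sqrt L}\,b(t)\,dt$. Then $\|Tf\|_{\bmo}\le C\|b\|_\infty\|f\|_\infty$ for $f\in L^2\cap L^\infty$, and $T$ is bounded on $L^p(M)$ for $1<p<\infty$.
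\end{theorem}

\subsection{Structure and main techniques}
The only earlier proof of Theorem \ref{thm:JN} that we know is the one in \cite{CDLSY}. It distinguishes several positions of balls and of points relative to $K$. It then iterates a Calder\'on--Zygmund decomposition, keeping track of an exceptional chain of dyadic cubes at the centre. We replace it by three steps.

\smallskip
(1) Oscillations on remote balls control $P_t|f-A_tf|$ and condition (ii). When we test $f-A_sf$ against $P_t$ with $s\approx t/k$, the region where balls of radius $s$ are not remote contributes only a factor $k^{-n}$. Passing from step $s$ to step $t$ costs a factor $k$, so this contribution can be absorbed. This is the main new ingredient.

(2) On remote balls the classical stopping argument works, in a single step.

(3) An arbitrary ball is an average of remote balls. The classes $\cB_0$ and $\cB_1$ enter only through the integral of a power of $1+r_B/|x|$.
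\smallskip

Step (2) is the argument of \cite{JN}, combined with the comparison of $A_sf-A_tf$ and $A_s(f-A_tf)$ from \cite{DY}, which is also used in \cite{CDLSY}. Remote balls are a device of Grigor'yan and Saloff-Coste \cite{GS1}, and Mauceri and Meda \cite{MM} defined BMO through a similar restricted family for the Gauss measure. The closest recent work is that of Chen, Li and Yan \cite{CLY}. For $L=\Delta$, they use cones of width $\min(t,c|x|)$ and atoms supported in remote balls to develop a Hardy space on $M$, with real interpolation and a multiplier theorem. We use none of their results.

Section \ref{sec:prelim} collects elementary facts about $\mu$ and $P_t$. Theorems \ref{thm:equiv} and \ref{thm:JN} are proved in Sections \ref{sec:equiv} and \ref{sec:JN}. Sections \ref{sec:interp} and \ref{sec:mult} contain the two applications and are not needed for the main result. Constants depend only on $M$, $\delta$, the constant in \eqref{eq:kernel} and the exponents in use.

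\section{Preliminaries on the manifold and the kernel}\label{sec:prelim}

Write $v(x,r)=\mu(B(x,r))$. The form of the ends gives the standard estimates
$$
c\min(r^m,r^n)\le v(x,r)\le Cr^m,\qquad \mu(B(x,r)\cap\Rf^n)\le Cr^n,
$$
and $v(x,r)\approx r^m$ for $x\in\R^m$. Let $d\nu=\sigma\,d\mu$. For $r\geq1$, considering $|y|\le r$ and $|y|>r$ separately shows that $\nu(B(x,r)\cap\R^m)\le Cr^2$. Hence, for all $x$ and $r$,
\begin{equation}\label{eq:growth}
\mu(B(x,r))\le Cr^m,\qquad \nu(B(x,r))\le Cr^n.
\end{equation}
Summing over dyadic annuli, we obtain for $0\le a<n$
\begin{equation}\label{eq:core}
\int_{|y|\le R}|y|^{-a}\,d\mu(y)\le CR^{m-a},\qquad
\int_{|y|\le R}|y|^{-a}\,d\nu(y)\le CR^{n-a}.
\end{equation}

Suppose that $r\le|x|/2$. Then $|y|\approx|x|$ on $B(x,r)$, and if this ball meets $K$ then $|x|<2$ and $r<1$. It follows that
\begin{equation}\label{eq:local}
\sigma\approx\sigma(x)\ \text{ on }B(x,r),\qquad
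v(x,r)^{-1}\approx r^{-m}+\sigma(x)^2r^{-n}\qquad(r\le|x|/2).
\end{equation}
Indeed, for $x\in\Rf^n$ we have $v(x,r)\approx\min(r^m,r^n)$, and for $x\in\R^m$ we have $\sigma(x)^2r^{m-n}\le1$. This gives the local doubling property
\begin{equation}\label{eq:doubling}
v(x,r)\le C(r/s)^m\,v(y,s)\qquad\text{if }\ s\le r\le|x|/4,\ \ d(x,y)\le r.
\end{equation}

We write $P_th(x)=\int P_t(x,y)h(y)\,d\mu(y)$. Note that $P_t(x,y)$ is symmetric.

\begin{lemma}\label{lem:P}
The following statements hold.
\begin{itemize}
\item[(a)] $P_t1\le C$, and $P_s(x,y)\approx P_t(x,y)$ for $t\le s\le2t$.
\item[(b)] $P_t(x',y)\approx P_t(x,y)$ if $d(x,x')\le\min(t,|x|/2)$.
\item[(c)] If $h\ge0$ and $s\le t\le|x|/4$, then
$$
\fint_{B(x,t)}h\le CP_th(x),\qquad
P_sh(x)\le CP_th(x)+C\sup_{s\le r\le t}\fint_{B(x,r)}h.
$$
\end{itemize}
\end{lemma}

\begin{proof}
The bound for $P_t1$ follows from \eqref{eq:growth} by summing over dyadic annuli. The comparisons in (a) and (b) follow from the definition of $P_t$ and \eqref{eq:local}. For (c), let $y\in B(x,t)$ and $D=s+d(x,y)\le|x|/2$. By \eqref{eq:local},
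$$
P_s(x,y)\approx\frac{s}{D\,v(x,D)}.
$$
Taking $s=t$ gives the first inequality. For the second, sum this estimate over the annuli in $B(x,t)$ with outer radii $\min(2^is,t)$, $i\ge0$, and use $P_s(x,y)\le CP_t(x,y)$ outside $B(x,t)$.
\end{proof}

Given $r>0$, we attach to each $x\in M$ the remote ball
$$
W_x^r=B(x,r_x),\qquad r_x=\min(r,\delta|x|).
$$

\begin{lemma}\label{lem:avg}
Let $S$ be either $M$ or a ball of radius $r$. Then, for $h\ge0$,
$$
\int_Sh\,d\mu\le C\int_S\Big(\fint_{W_x^r}h\Big)\,d\mu(x).
$$
\end{lemma}

\begin{proof}
Fix $y\in S$. Since $x\mapsto r_x$ is $\delta$-Lipschitz, each $x\in B(y,r_y/2)$ satisfies $y\in W_x^r\subset B(y,3r_y)$. The set $S\cap B(y,r_y/2)$ contains a ball of radius $r_y/4$. Indeed, if $S$ is a ball, move from $y$ along a minimising geodesic towards the centre of $S$ for a distance $r_y/4$, or until the centre is reached. By \eqref{eq:doubling}, therefore,
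$$
\int_{\{x\in S:\ y\in W_x^r\}}\frac{d\mu(x)}{\mu(W_x^r)}
\ge\frac{\mu(S\cap B(y,r_y/2))}{v(y,3r_y)}\ge c.
$$
Multiply by $h(y)$, integrate over $S$ and apply Fubini's theorem.
\end{proof}

\begin{lemma}\label{lem:weight}
If $0<\rho<n$ and $B\in\cB_1^\rho$, then $\fint_B(1+r_B/|x|)^\rho\,d\mu(x)\le C$.
\end{lemma}

\begin{proof}
Write $r=r_B$. If $r\le2$ or $r\le|x_B|/2$, the integrand is bounded. Otherwise $|x|\le3r$ on $B$, and it suffices to show that $I=r^\rho\int_B|x|^{-\rho}\,d\mu\le C\mu(B)$. If $x_B\in\R^m$, then \eqref{eq:core} gives $I\le Cr^m\le C\mu(B)$.

Let $x_B\in\Rf^n\setminus K$. Since $\mu=\nu$ on $\Rf^n$, \eqref{eq:core} gives
$$
I\le Cr^n+Cr^\rho(1+r_{B^m})^{m-\rho}.
$$
Every path from $x_B$ to $\R^m$ meets $K$, so $r_{B^m}\le\max(r-d(x_B,K),0)$. Hence $r_{B^m}<r$, and $r_{B^m}\le\operatorname{diam}K$ if $K\not\subset B$. As $B\notin\cB_0^\rho$, we conclude that $1+r_{B^m}\le Cr^{(n-\rho)/(m-\rho)}$. Thus $I\le Cr^n\le C\mu(B)$.
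\end{proof}

\section{Characterization by remote balls: proof of Theorem \ref{thm:equiv}}\label{sec:equiv}

\begin{proposition}\label{prop:key}
If $[f]\le1$, then for all $x\in M$ and $s,t>0$,
\begin{gather}
P_t|f-A_tf|(x)\le C,\label{eq:poisson}\\
|A_sf(x)-A_tf(x)|\le C(1+|\log(s/t)|).\label{eq:log}
\end{gather}
\end{proposition}

\begin{proof}
Define the non-decreasing function
$$
\Lambda(T)=\sup\big\{|A_tf(x)-A_{t'}f(x)|:\ x\in M,\ 0<t<t'\le\min(2t,T)\big\}\in[0,\infty].
$$
Halving the time repeatedly gives
\begin{equation}\label{eq:chain}
|A_af-A_sf|\le\Lambda(s)\lceil\log_2(s/a)\rceil\le\Lambda(s)\,s/a\qquad(0<a<s).
\end{equation}
Hence the average of $|f-A_sf|$ over $W_y^s$ is at most $1$ if $\delta|y|\ge s$, and at most $1+\Lambda(s)s/(\delta|y|)$ otherwise.

Let $s\le t$. By Lemma \ref{lem:P}(b), $P_t(x,\cdot)\approx P_t(x,y)$ on $W_y^s$. Apply Lemma \ref{lem:avg} on $M$ to $P_t(x,\cdot)|f-A_sf|$. Using $P_t(x,y)\le t^{-m}+\sigma(y)t^{-n}$ and \eqref{eq:core} with $a=1$, we get
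\begin{equation}\label{eq:twoscale}
\begin{aligned}
P_t|f-A_sf|(x)&\le CP_t1(x)+C\Lambda(s)\int_{\delta|y|<s}P_t(x,y)\frac{s}{\delta|y|}\,d\mu(y)\\
&\le C+C(s/t)^n\Lambda(s).
\end{aligned}
\end{equation}
The term containing $\Lambda(s)$ is absent when $s\le\delta$, because $|y|\ge1$.

Now let $t<t'\le\min(2t,T)$, let $k\ge2$ be an integer, and put $s=(t'-t)/k\le t/k$. Then
$$
A_tf-A_{t'}f=\sum_{j=0}^{k-1}A_{t+js}(f-A_sf).
$$
By \eqref{eq:kernel} and Lemma \ref{lem:P}(a), each summand is bounded by $CP_t|f-A_sf|$. So \eqref{eq:twoscale} yields
$$
\Lambda(T)\le C_0k+C_0k^{1-n}\Lambda(T/k),
$$
with $C_0$ independent of $k$ and $T$, and without the last term when $T\le\delta$. Fix $k$ with $C_0k^{1-n}\le1/2$. Induction on $i$ gives $\Lambda(\delta k^i)\le2C_0k$ for all $i\ge0$, so $\Lambda$ is bounded. Now \eqref{eq:log} follows from \eqref{eq:chain}, and \eqref{eq:poisson} follows from \eqref{eq:twoscale} with $s=t$.
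\end{proof}

In particular, if $[f]\le1$, then for every $x\in M$ and $r>0$,
\begin{equation}\label{eq:shift}
|f-A_rf|\le|f-A_{r_x}f|+C+C_1\log(1+r/|x|)\qquad\text{on }W_x^r,
\end{equation}
with a constant $C_1\geq1$.

\begin{proof}[Proof of Theorem \ref{thm:equiv}]
A remote ball that meets $K$ has radius at most $2\delta$. By the choice of $\delta$, every remote ball therefore lies in $\R^m$ or in $\Rf^n$. Every ball lying in $\R^m$ or $\Rf^n$ belongs to $\cB_1^\rho$, since an open ball containing $K$ meets both ends. Hence $[f]$ is at most each of the other two norms.

Conversely, let $[f]\le1$. Condition (ii) is \eqref{eq:log}. For any ball $B$ of radius $r$, Lemma \ref{lem:avg} and \eqref{eq:shift} give
$$
\fint_B|f-A_rf|\le C\fint_B\big(1+\log(1+r/|x|)\big)\,d\mu(x)\le C\omega_\rho(B).
$$
The last step uses Lemma \ref{lem:weight} if $B\in\cB_1^\rho$, and $1+r/|x|\le r^2$ if $B\in\cB_0^\rho$. This bounds $\|f\|_{\bmor}$ and gives condition (i).
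\end{proof}

\section{The John--Nirenberg inequality: proof of Theorem \ref{thm:JN}}\label{sec:JN}

\begin{lemma}\label{lem:localJN}
There is $\varepsilon_0>0$ such that $\fint_W\exp(\varepsilon_0|f-A_{r_W}f|)\le C$ whenever $[f]\le1$ and $W$ is a remote ball.
\end{lemma}

\begin{proof}
For $\lambda\ge0$ put
$$
\Phi(\lambda)=\sup_{W\ {\rm remote}}\frac{\mu(\{y\in W:|f(y)-A_{r_W}f(y)|>\lambda\})}{\mu(W)}\le1.
$$
It suffices to find a constant $\gamma$ with $\Phi(\lambda+\gamma)\le\Phi(\lambda)/2$ for all $\lambda\geq 0$, since then $\Phi(\lambda)\le2^{1-\lambda/\gamma}$.

Fix a remote ball $W=B(x_0,t)$ and let $g=f-A_tf$. Every $x\in W$ satisfies $t\le2\delta|x|$. By Lemma \ref{lem:P}(a),(c), \eqref{eq:doubling} and \eqref{eq:poisson},
\begin{equation}\label{eq:L1}
\int_{2W}|g|\,d\mu\le C\mu(W).
\end{equation}
Let $x\in W$ and $s\le t$. We have $A_sf-A_tf=A_sg+(A_{s+t}f-A_tf)$, and the bracket is bounded by \eqref{eq:log}. Lemma \ref{lem:P}(b),(c) and \eqref{eq:poisson} then give
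\begin{equation}\label{eq:stop}
|A_sf-A_tf|\le C+CP_s|g|(x)\le C+C\sup_{s\le r\le t}\fint_{B(x,r)}|g|\qquad\text{on }B(x,s).
\end{equation}

Let $\beta\geq1$ be a large constant, and let $E$ be the set of Lebesgue points $x\in W$ of $g$ with $|g(x)|>\beta$. For $x\in E$, the set of $r\in(0,t]$ with $\fint_{B(x,r)}|g|>\beta$ is non-empty. Choose $s_x$ in this set, larger than half its supremum, and put $B_x=B(x,s_x)\subset2W$. By \eqref{eq:L1} and \eqref{eq:doubling},
$$
\mu(B_x)\le C\beta^{-1}\mu(W)\le C\beta^{-1}(t/s_x)^m\mu(B_x).
$$
So $s_x\le t/10$ if $\beta$ is large, and then $5B_x$ is remote. By the choice of $s_x$ and \eqref{eq:stop}, there is a constant $C_2\ge1$ such that
\begin{equation}\label{eq:restart}
|g|\le|f-A_{5s_x}f|+C_2\beta\qquad\text{on }5B_x.
\end{equation}
Vitali's covering lemma gives countably many disjoint balls $B_j$ among the $B_x$ with $E\subset\bigcup_j5B_j$. By \eqref{eq:doubling} and \eqref{eq:L1},
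$$
\sum_j\mu(5B_j)\le C\sum_j\mu(B_j)\le\frac C\beta\int_{2W}|g|\,d\mu\le\frac12\mu(W),
$$
once $\beta$ is fixed large enough. Take $\gamma=C_2\beta$. The set $\{y\in W:|g(y)|>\lambda+\gamma\}$ is contained in $E$ up to a null set. By \eqref{eq:restart}, its measure is at most
$$
\sum_j\Phi(\lambda)\mu(5B_j)\le\tfrac12\Phi(\lambda)\mu(W).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:JN}]
By homogeneity we may assume that $\|f\|_{\bmo}\le1$, so that $[f]\le1$. Let $B$ be a ball of radius $r$ and let $0<\varepsilon\le\varepsilon_0$. Lemma \ref{lem:avg}, \eqref{eq:shift} and Lemma \ref{lem:localJN} give
$$
\fint_B\exp(\varepsilon|f-A_rf|)\le C\fint_B(1+r/|x|)^{C_1\varepsilon}\,d\mu(x).
$$
Put $c_2=\frac12\min(\varepsilon_0,1/C_1)$ and take $\varepsilon=c_2/\omega(B)$. This is allowed because $\omega(B)>1/2$. If $B\in\cB_1$, the right-hand side is bounded by Lemma \ref{lem:weight} with $\rho=1$. If $B\in\cB_0$, the integrand is at most $(r^2)^{1/(2\log r)}=e$. Chebyshev's inequality now gives \eqref{eq:JN}.

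Integrating \eqref{eq:JN} against $p\alpha^{p-1}\,d\alpha$ bounds the right-hand side of \eqref{eq:Lp} by $C\|f\|_{\bmo}$. The reverse inequality follows from H\"older's inequality and Theorem \ref{thm:equiv}.
\end{proof}

\section{Interpolation: proof of Theorem \ref{thm:interp}}\label{sec:interp}

We follow the sharp function method of Fefferman and Stein \cite{FS}, which Martell \cite{Ma} adapted to semigroups. Define
$$
P^*h=\sup_{t>0}P_t|h|,\qquad
Hh(x)=\int_{\delta|x|/10}^\infty P_t|h|(x)\,\frac{dt}t,\qquad
F^\sharp=\sup_{t\in\mathbb Q_+}P_t|F-A_tF|.
$$
The Hardy-type operator $H$ handles the scales that are not remote. Related maximal estimates appear in \cite{DLS}, and a radial Hardy inequality plays a similar role in \cite{CLY}.

\begin{lemma}\label{lem:max}
The operators $P^*$ and $H$ are of weak type $(1,1)$ and bounded on $L^p(M)$ for $1<p<\infty$.
\end{lemma}

\begin{proof}
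H\"older's inequality and $P_t1\le C$ give
\begin{equation}\label{eq:holder}
P_t|h|(x)\le C(t^{-m}+\sigma(x)t^{-n})^{1/p}\|h\|_p,\qquad1\le p<\infty.
\end{equation}
Hence $Hh\le C\varphi^{1/p}\|h\|_p$, where $\varphi=|x|^{-m}$ on $\R^m$ and $\varphi=|x|^{-n}$ on $\Rf^n$. By \eqref{eq:core}, $\varphi\in L^{1,\infty}(\mu)$. So $H$ is of weak type $(p,p)$ for every $1\le p<\infty$.

By Lemma \ref{lem:P}(a),(c), $P^*h(x)\le CHh(x)+C\sup_{r\le\delta|x|}\fint_{B(x,r)}|h|$. The last operator is of weak type $(1,1)$ by Vitali's lemma and \eqref{eq:doubling}. Also $P^*$ is bounded on $L^\infty$. Marcinkiewicz interpolation finishes the proof.
\end{proof}

\begin{lemma}\label{lem:FS}
If $1<q<p<\infty$ and $F\in L^q(M)$, then $\|F\|_p\le C\|F^\sharp\|_p$.
\end{lemma}

\begin{proof}
For rational $t>0$ we have $|A_{2t}F-A_{3t}F|=|A_tA_t(F-A_tF)|\le CP_tF^\sharp$. Also $A_tF\to0$ as $t\to\infty$, by \eqref{eq:holder}. Summing over $2t=(3/2)^js$, $j\ge0$, gives
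\begin{equation}\label{eq:top}
|A_sF(y)|\le CHF^\sharp(y)\qquad\text{for rational }s\ge\delta|y|/10.
\end{equation}
Put $G=F^\sharp+HF^\sharp$ and $\psi(\lambda)=\int_{|F|>\lambda}|F|\,d\mu$, and fix $\lambda>0$.

Let $x$ be a Lebesgue point with $|F(x)|>\lambda$. By Lemma \ref{lem:P}(c), for a suitable constant $c>0$ the set of rational $s\in(0,\delta|x|/5]$ with $P_s|F|(x)>c\lambda$ is non-empty. Choose $s_x$ in this set, larger than half its supremum, and put $B_x=B(x,s_x)$. The radii $s_x$ are bounded, by \eqref{eq:holder}. By Lemma \ref{lem:P}(b), $P^*F>c'\lambda$ on $B_x$. Moreover, for some constant $C_3\ge1$,
$$
|A_{5s_x}F|\le C_3(\lambda+G)\qquad\text{on }5B_x.
$$
This follows from the choice of $s_x$ and Lemma \ref{lem:P}(b) if $5s_x\le\delta|x|/5$, and from \eqref{eq:top} otherwise. At points of $5B_x$ where $|F|>4C_3\lambda$, we therefore have
$$
|F|\le2|F-A_{5s_x}F|+4C_3G\chi_{\{G>\lambda\}}.
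$$
Also $\int_{5B_x}|F-A_{5s_x}F|\,d\mu\le C\int_{B_x}F^\sharp\,d\mu$, by Lemma \ref{lem:P}(b),(c) and \eqref{eq:doubling}. Vitali's lemma now gives, for any $0<\gamma\le1$,
\begin{align*}
\psi(4C_3\lambda)&\le C\int_{P^*F>c'\lambda}F^\sharp\,d\mu+C\int_{G>\lambda}G\,d\mu\\
&\le C\gamma\lambda\,\mu(\{P^*F>c'\lambda\})+C\int_{G>\gamma\lambda}G\,d\mu
\le C\gamma\psi(c''\lambda)+C\int_{G>\gamma\lambda}G\,d\mu,
\end{align*}
with $0<c''\le1$. The last step uses the weak $(1,1)$ and $L^\infty$ bounds for $P^*$.

The integral $J(R)=\int_0^R\lambda^{p-2}\psi(\lambda)\,d\lambda$ is finite, since $\psi(\lambda)\le\lambda^{1-q}\|F\|_q^q$. Integrating the last inequality against $\lambda^{p-2}\,d\lambda$ over $(0,R)$ gives $J(R)\le C\gamma J(R)+C_\gamma\|G\|_p^p$. Choose $\gamma$ small, let $R\to\infty$, and use $\|G\|_p\le C\|F^\sharp\|_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:interp}]
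We may assume that $p>q$. Let $\Sigma\subset\mathbb Q_+$ be finite. For measurable functions $\tau:M\to\Sigma$ and $\eta$ on $M\times M$ with $|\eta|\le1$, define
$$
UF(x)=\int P_{\tau(x)}(x,y)\,\eta(x,y)\,(F-A_{\tau(x)}F)(y)\,d\mu(y).
$$
The operator $U$ is linear, and $|UF|\le F^\sharp\le P^*F+CP^*P^*F$. By Lemma \ref{lem:max} and \eqref{eq:poisson}, it maps $L^q$ to $L^q$ and $\bmo$ to $L^\infty$, uniformly in $\Sigma,\tau,\eta$. Thus $UT_z$ is a bounded analytic family, with norm at most $CN$ on $L^q$ for $\operatorname{Re}z=0$ and on $L^\infty$ for $\operatorname{Re}z=1$. Stein's interpolation theorem \cite{St} gives $\|UT_\theta f\|_p\le CN\|f\|_p$ for integrable simple functions $f$.

Given such an $f$, put $F=T_\theta f\in L^q$. Choose $\tau$ and $\eta$ so that $UF=\max_{t\in\Sigma}P_t|F-A_tF|$. Letting $\Sigma$ increase to $\mathbb Q_+$ gives $\|F^\sharp\|_p\le CN\|f\|_p$, and Lemma \ref{lem:FS} applies. Density and Fatou's lemma extend the estimate to $L^p\cap L^q$.
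\end{proof}

\section{Boundedness of singular integrals: proof of Theorem \ref{thm:mult}}\label{sec:mult}

Let $L=\Delta+V$. The heat kernel upper bounds of Grigor'yan and Saloff-Coste \cite{GS2} imply that the kernel of $e^{-u\Delta}$ is at most
$$
C\big(u^{-m/2}+\sigma(x)\sigma(y)u^{-n/2}\big)e^{-cd(x,y)^2/u},\qquad u>0.
$$
Since $V\ge0$, the same bound holds for $e^{-uL}$. By subordination,
$$
A_t=\int_0^\infty\phi(t,u)e^{-uL}\,du,\qquad \phi(t,u)=\frac{t\,e^{-t^2/(4u)}}{2\sqrt\pi\,u^{3/2}},
$$
and $|\partial_t^2\phi|\le Cu^{-2}e^{-t^2/(8u)}$. Integrating in $u$ gives \eqref{eq:kernel} and also, as in \cite{BDLW},
\begin{equation}\label{eq:second}
|\partial_t^2p_t(x,y)|\le\frac C{(t+d(x,y))^{m+2}}+\frac{C\sigma(x)\sigma(y)}{(t+d(x,y))^{n+2}}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:mult}]
Assume that $\|b\|_\infty\le1$ and $\|f\|_\infty\le1$, with $f\in L^2$. By Theorem \ref{thm:equiv} we need only consider a remote ball $W$, of radius $r$ say. The usual splitting of $f$, as in \cite{DY}, then applies. The spectral theorem shows that $(I-A_r)T$ is a contraction on $L^2$, so \eqref{eq:doubling} gives
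$$
\fint_W|(I-A_r)T(f\chi_{2W})|\le\big(\mu(2W)/\mu(W)\big)^{1/2}\le C.
$$
Next, $(I-A_r)T=\int_0^r\int_0^\infty LA_{s+t}\,b(t)\,dt\,ds$ and $LA_t=\partial_t^2A_t$. By \eqref{eq:second}, for $d(x,y)\ge r$ the kernel of $(I-A_r)T$ is bounded by
$$
\frac{Cr}{d(x,y)^{m+1}}+\frac{Cr\,\sigma(x)\sigma(y)}{d(x,y)^{n+1}}\le CP_r(x,y).
$$
Hence $|(I-A_r)T(f\chi_{M\setminus2W})|\le CP_r1\le C$ on $W$, and so $[Tf]\le C$.

Theorem \ref{thm:interp} with $T_z=T$ and $q=2$ gives boundedness on $L^p$ for $2\le p<\infty$. The adjoint of $T$ has the same form, with $\bar b$ in place of $b$, which gives the range $1<p<2$.
\end{proof}

\end{document}
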